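\documentclass[reqno]{amsart}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}{Definition}
\newtheorem{prp}{Proposition}
\newtheorem{lma}{Lemma}
\newtheorem{qst}{Question}
\newtheorem{rem}{Remark}
\newenvironment{rmk}{\begin{rem}\rm}{\end{rem}}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Eh}{{\mathcal E}_{\rm hol}}
\newcommand{\Eb}{{\mathcal E}_{\rm br}}

\begin{document}

\title{Holonomic links and closed braids in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inclusion of the space of holonomic links into the space of all
links is shown not to be a weak homotopy equivalence. This holds for
any number of components, both in $\R^3$, where the inclusion is known
to be bijective on path components, and in $\R^n$, $n>3$. It holds
already for the unknot.

The same method shows that the theorems of Alexander and Markov on
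closed braids do not extend to families. For Markov's theorem, a
two-parameter counterexample is constructed in every link type.
\end{abstract}

\maketitle

\section{Introduction}
Fix $n\ge3$ and $k\ge1$. Put $S^1=\R/2\pi\Z$ and write $C_k$ for $k$
disjoint copies of $S^1$. The smooth embeddings
$c=(x_1,\dots,x_n)\colon C_k\to\R^n$ form a space $\E$, with the
$C^\infty$-topology. Its path components $\E(L)$ correspond to the
$k$-component {\em links} $L$. If $n>3$ then $\E$ is connected.

An embedding is {\em holonomic} if it has the form
$(f,f',\dots,f^{(n-1)})$ for some $f\colon C_k\to\R$. We write $\Eh$
for the subspace of such embeddings and $\Eh(L)$ for $\Eh\cap\E(L)$.
Vassiliev~\cite{V} asked to what extent a Smale principle (an
$h$-principle) holds for these curves. The full principle would say
that {\em the inclusion $\Eh\subset\E$ is a weak homotopy
equivalence}.

For $n=3$, Vassiliev proved that the inclusion is onto on $\pi_0$, and
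Birman and Wrinkle~\cite{BW} proved that it is one-to-one on $\pi_0$.
Ekholm and Wolff~\cite{EWo} found additional invariants when the
curves are not allowed to cross the $x_1$-axis. To our knowledge the
principle itself has remained undecided. For $n>3$, the abstract
of~\cite{V} states that the two spaces are homotopy equivalent.

Ekholm and Weistrand~\cite{EW} counted the maxima of
height functions on a holonomic curve.
They used this to bound total
curvature from below. It follows that certain open subsets of $\E$
contain no holonomic curves. By itself this does not contradict the
Smale principle, since a family of curves might be deformed off these
subsets.

Here we apply the relation $x_3=x_2'$ at two points of the curve at once,
and obtain a forbidden subset off which families cannot be deformed.
The Smale principle is therefore false for every $n$ and $k$. Unless
otherwise stated, homology and cohomology have $\Z_2$-coefficients.

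\begin{thm}\label{thmknot}
Let $K$ be the unknot in $\R^n$, or the connected sum of a knot in
$\R^3$ with its reversed mirror image. Then
$$
H_m(\E(K),\Eh(K))\ne0\quad\text{for some }m\le3n-3.
$$
Moreover, the space of holonomic unknots in $\R^3$ is not homotopy
equivalent to $SO(3)$, which is the homotopy type of the space of all
unknots.
\end{thm}
\noindent
The proof, in Section~\ref{pfknot}, uses the symmetries of $\Eh$. For
links the obstruction is carried by an explicit family.

\begin{thm}\label{thmlink}
Let $L$ be a split link in $\R^n$ (for $n>3$, any link with $k\ge2$).
There is a family
$$
\Phi\colon\R P^{n-1}\times\R P^{n-1}\times S^{n-1}\to\E(L)
$$
whose homology class is not represented by any cycle of holonomic
embeddings. If $n=3$, it is not represented by any cycle of closed
braids either, even when Markov moves are allowed.
\end{thm}
\noindent
Section~\ref{pflink} contains the proof. For $n>3$,
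Theorems~\ref{thmknot} and~\ref{thmlink} contradict the statement
quoted from~\cite{V}, if that statement is read as referring to the
inclusion $\Eh\subset\E$ (see Remark~\ref{rmkcodim}). We make no claim
about other readings of it.

The loss of homology grows quickly with the number of components:

\begin{prp}\label{prpcount}
For the $k$-component unlink $U$ in $\R^n$, the cokernel of the map
$H_*(\Eh(U))\to H_*(\E(U))$ has dimension at least
$$
k!\Bigl(2^k-\sum_{j=0}^k\frac1{j!}\binom kj\Bigr)
\ge k!\bigl(2^k-e^{2\sqrt k}\bigr).
$$
\end{prp}
\noindent
This count is carried out in Section~\ref{pfcount}.

The results on $\pi_0$ in~\cite{V} and~\cite{BW} rest on the theorems
of Alexander and Markov (see~\cite{B}). Let $\Eb\subset\E$, $n=3$, be
the space of closed braids together with the curves which occur during
Markov moves (Definition~\ref{dfnbr}). By Theorem~\ref{thmlink},
Alexander's theorem has no version for families. Neither has Markov's:

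\begin{thm}\label{thmbr}
For every link $L$ in $\R^3$ there is a torus in $\Eb\cap\E(L)$ which
has infinite order in $H_2(\Eb;\Z)$ and is zero in $H_2(\E;\Z)$.
\end{thm}
\noindent
The tori are built in Section~\ref{sectori}, and their properties are
verified in Section~\ref{pfbr}.

For holonomic curves in $\R^3$ we do not reach every link type, and we
do not determine the least $m$ in Theorem~\ref{thmknot}. This leaves:

\begin{qst}
Does $\Eh(L)\subset\E(L)$ fail to be a weak homotopy equivalence for
every link $L$ in $\R^3$? Is it an isomorphism on $\pi_1$?
\end{qst}

\section{Closed braids and the two-point Gauss map}
Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. The unit tangent
vector of $c\in\E$ at $t$ is denoted $u_c(t)$.

\subsection{Closed braids}\label{secbraid}
In this subsection $n=3$, and {\em the axis} means the $x_1$-axis.
Write $x_2=r\sin\theta$, $x_3=r\cos\theta$. The half-planes
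$\theta=\mathrm{const}$ are the {\em pages}, and $(x_1,r)$ are
coordinates on each of them. For $c\in\E$ put
$$
\lambda=x_3x_2'-x_2x_3'=r^2\theta'.
$$
Thus $c$ is a {\em closed braid} if $\lambda>0$ everywhere.

\begin{dfn}\label{dfnbr}
A {\em Markov point} of $c$ is a point $t$ such that $c(t)$ lies on
the axis and $u_c(t)=\pm e_1$. The space $\Eb$ consists of the
embeddings which satisfy $\lambda>0$ except at Markov points.
\end{dfn}

Markov moves are paths in $\Eb$, by the usual cuspidal model
(compare~\cite{OS}):
\begin{equation}\label{model}
c^\pm_\delta(t)=(\pm t,\ t^3-3\delta t,\ t^2-\delta),\qquad
\lambda=t^4+3\delta^2 .
\end{equation}
As $\delta$ increases through $0$, the strand acquires a small loop
around the axis. We call this a {\em stabilization of type $\pm$}, and
the reverse path a {\em destabilization of type $\pm$}. The two types
are mirror images, so they introduce crossings of opposite signs.

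In~\eqref{model} the tangent is parallel to the axis only at
$(\delta,t)=(0,0)$. The map
$(\delta,t)\mapsto(x_2',x_3')=(3t^2-3\delta,2t)$ is regular there.
Hence $(\delta,t)\mapsto u_{c_\delta^\pm}(t)\in S^2$ has a local
degree $\eta_\pm\in\{1,-1\}$ at this point. It is unchanged if the
model is rotated about the axis or translated along it. For a
destabilization the local degree is $-\eta_\pm$.

\subsection{The two-point Gauss map}
\begin{dfn}
Let $V=S^{n-1}\times S^{n-1}\times S^{n-1}$. For distinct points
$s,t\in C_k$, define $G_{s,t}\colon\E\to V$ by
$$
G_{s,t}(c)=\Bigl(u_c(s),\ u_c(t),\ \frac{c(t)-c(s)}{|c(t)-c(s)|}\Bigr).
$$
Let $P=(e_2,-e_2,e_3)\in V$.
\end{dfn}

The next lemma restricts the shape of a holonomic curve, as does Lemma~2
in~\cite{EW}.

\begin{lma}\label{forbid}
If $c\in\Eh$, or if $n=3$ and $c\in\Eb$, then $G_{s,t}(c)\ne P$.
\end{lma}
\begin{proof}
Suppose that $G_{s,t}(c)=P$. Then
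$$
x_2'(s)>0>x_2'(t),\qquad x_3'(s)=x_3'(t)=0,\qquad x_3(s)<x_3(t).
$$
If $c$ is holonomic then $x_3=x_2'$, so $x_3(s)>0>x_3(t)$. If
$c\in\Eb$ then $x_3x_2'=\lambda\ge0$ at $s$ and at $t$, so
$x_3(s)\ge0\ge x_3(t)$. Either conclusion contradicts $x_3(s)<x_3(t)$.
\end{proof}

\begin{rmk}\label{rmkcodim}
The failure can also be seen in the sets of non-embeddings. Consider
the three linear conditions $c'(s)=0$, $c'(t)=0$ and $c(s)=c(t)$. Any
two of them have codimension $2n$, both among all curves and among
holonomic curves. All three together have codimension $3n$ among all
curves. Among holonomic curves they have codimension only $2n+1$,
since the first two reduce the third to $f(s)=f(t)$.
\end{rmk}

\section{Proof of Theorem~\ref{thmknot}}\label{pfknot}
We use the following form of Borel's localization argument~\cite{Bo}.
If a group $\Gamma$ acts on a space $X$, we write $H^*_\Gamma(X)$ for
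$H^*(E\Gamma\times_\Gamma X)$, and similarly for pairs.

\begin{lma}\label{local}
Let $\Gamma=\Z_2$ or $\Z_2\times\Z_2$ act on $V$ by isometries fixing
$P$, and let $F$ be the component of the fixed point set which
contains $P$. Let $Y\subset X$ be $\Gamma$-spaces and let
$G\colon X\to V$ be an equivariant map with $P\notin G(Y)$. Assume
that there is a map $\Psi$ from $F$ to the fixed point set of $X$ such
that $G\circ\Psi$ is the inclusion $F\subset V$. Then $H_m(X,Y)\ne0$
for some $m\le d=\dim V$.
\end{lma}
\begin{proof}
By the exponential map and excision,
$H^*_\Gamma(V,V-P)\cong H^*_\Gamma(T,T-0)$, where $T=T_PV$. Let
$\vartheta\in H^d_\Gamma(V,V-P)$ correspond to the Thom class of the
vector bundle $E\Gamma\times_\Gamma T\to B\Gamma$.

The representation $T$ is the sum of $T_PF$ and of non-trivial
one-dimensional representations. Let $e\in H^*(B\Gamma)$ be the
product of the first Stiefel--Whitney classes of the latter. It is a
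product of non-zero elements in a polynomial ring, so $e\ne0$. Thom
classes are multiplicative and restrict to Euler classes on the zero
section. Therefore the restriction of $\vartheta$ to
$$
H_\Gamma^*(F)=H^*(B\Gamma)\otimes H^*(F)
$$
is $e\otimes\omega_F\ne0$, where $\omega_F$ is the top class of the
closed connected manifold $F$.

This restriction is induced by the composite of the equivariant maps
$$
(F,\emptyset)\xrightarrow{\ \Psi\ }(X,Y)\xrightarrow{\ G\ }(V,V-P).
$$
Hence $H^d_\Gamma(X,Y)\ne0$. In the Serre spectral sequence
$$
H^a(B\Gamma;H^m(X,Y))\Longrightarrow H^{a+m}_\Gamma(X,Y)
$$
some term with $a+m=d$ must then be non-zero. Thus $H^m(X,Y)\ne0$, and
so $H_m(X,Y)\ne0$, for some $m\le d$.
\end{proof}

Now let $k=1$ and $G=G_{0,\pi}$. Let $M$ be the diagonal matrix with
entries $1,-1,1,-1,\dots$, and let $W_\pm\subset\R^n$ be its
$\pm1$-eigenspaces. Define commuting involutions of $\E$ by
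$$
(\mu c)(t)=Mc(-t),\qquad (\nu c)(t)=-c(t+\pi).
$$
They preserve $\Eh$, since they replace the function $f(t)$ by $f(-t)$
and by $-f(t+\pi)$, respectively. The map $G$ is equivariant if we let
them act on $V$ by
$$
\mu(u,v,w)=(-Mu,-Mv,Mw),\qquad \nu(u,v,w)=(-v,-u,w).
$$
As $e_2\in W_-$ and $e_3\in W_+$, both involutions fix $P$.

{\em The unknot.} Take $\Gamma=\langle\mu,\nu\rangle$. Its fixed
points in $V$ are the triples $(b,-b,a)$, where $b\in W_-$ and
$a\in W_+$ are unit vectors. Let $\Psi(b,-b,a)$ be the round circle
$$
c(t)=b\sin t-a\cos t .
$$
It is fixed by $\mu$ and $\nu$. Since $c'(0)=b$, $c'(\pi)=-b$ and
$c(\pi)-c(0)=2a$, we have $G(c)=(b,-b,a)$.

{\em Connected sums.} Let $n=3$ and take $\Gamma=\langle\mu\rangle$.
Then $F$ is the circle of triples $(e_2,-e_2,a)$, where $a$ is a unit
vector in the $x_1x_3$-plane. Given a knot $J$, choose an arc
$c\colon[0,\pi]\to\{x_2\ge0\}$ which is knotted like $J$ and meets the
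plane $x_2=0$ only at its ends. Let it be affine near the ends, with
$c'(0)=e_2$ and $c'(\pi)=-e_2$. Extend it by $c(-t)=Mc(t)$. The result
is a smooth embedding, fixed by $\mu$, which represents the sum $K$ of
$J$ and its reversed mirror image.

Rotations about the $x_2$-axis commute with $M$ and fix $e_2$. Let
$\Psi(e_2,-e_2,a)$ be the rotated copy of $c$ whose chord
$c(\pi)-c(0)$ has direction $a$. Again $G\circ\Psi$ is the inclusion.

In both cases $\E(K)$ contains a fixed point of $\Gamma$ and is
therefore $\Gamma$-invariant. By Lemma~\ref{forbid}, we may apply
Lemma~\ref{local} to $X=\E(K)$ and $Y=\Eh(K)$. This gives the first
statement of the theorem.

For the second statement, let $K$ be the unknot in $\R^3$. By
Hatcher~\cite[Appendix]{H}, $\E(K)$ is homotopy equivalent to its
subspace $SO(3)$ of round unit circles, centered at $0$ and
parametrized by arclength. So $H^*(\E(K))=\Z_2[\xi]/(\xi^4)$, with
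$\xi$ of degree $1$.

The functions $\cos(t+\phi)$, $\phi\in S^1$, give a loop in $\Eh(K)$.
It is the image of the loop of circles
$(\cos(t+\phi),\sin(t+\phi),0)$ under a linear map of positive
determinant, so it generates $\pi_1(\E(K))=\Z_2$. Hence $\xi$
restricts non-trivially to $\Eh(K)$. If $\Eh(K)$ had the cohomology
ring of $SO(3)$, restriction would take generator to generator and
would be an isomorphism. This contradicts the first statement.\qed

\section{Proof of Theorem~\ref{thmlink}}\label{pflink}
For a line $\ell\in\R P^{n-1}$, let $r_\ell$ be the reflection in
$\ell^\perp$. Put $\rho(\ell)=r_\ell\,r_{\R e_2}\in SO(n)$, so that
$\rho(\ell)e_1=r_\ell e_1$. The map
\begin{equation}\label{degone}
\R P^{n-1}\to S^{n-1},\qquad \ell\mapsto\rho(\ell)e_1,
\end{equation}
sends the lines perpendicular to $e_1$ to $e_1$. It maps the remaining
lines diffeomorphically onto $S^{n-1}-e_1$, with inverse
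$y\mapsto\R(y-e_1)$. So it has degree one modulo $2$.

Split $L$ into two non-empty sublinks, and represent them separately
by embeddings $c^1$ and $c^2$ into the open unit ball. Choose a point
$s$ in the domain of $c^1$ and a point $t$ in that of $c^2$. We may
assume that $c^1(s)=c^2(t)=0$ and that both unit tangents at these
points equal $e_1$. On $N=\R P^{n-1}\times\R P^{n-1}\times S^{n-1}$,
define
$$
\Phi(\ell_1,\ell_2,w)=\rho(\ell_1)c^1\ \sqcup\
\bigl(2w+\rho(\ell_2)c^2\bigr).
$$
The two parts lie in disjoint balls, so $\Phi$ takes values in
$\E(L)$. Furthermore,
$$
G_{s,t}\circ\Phi(\ell_1,\ell_2,w)=(\rho(\ell_1)e_1,\rho(\ell_2)e_1,w).
$$
Thus $G_{s,t}$ takes $\Phi_*[N]$ to the fundamental class of $V$.

By Lemma~\ref{forbid}, $G_{s,t}$ takes any cycle in $\Eh$, or in
$\Eb$, into $V-P$. Since $H_{3n-3}(V-P)=0$, no such cycle is
homologous to $\Phi_*[N]$.\qed

\begin{rmk}
For even $n$ the obstruction is also rational. Let $I$ be an
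orthogonal complex structure on $\R^n$. For a unit vector $u$, the
circle $\frac13\bigl(u\sin t+Iu\,(1-\cos t)\bigr)$ passes through $0$
with unit tangent $u$. Using two such circles in place of the rotated
sublinks, we get a family $\Phi\colon V\to\E$ of two-component links
for which $G_{s,t}\circ\Phi$ is the identity.
\end{rmk}

\section{Proof of Proposition~\ref{prpcount}}\label{pfcount}
Let $Q$ be the space of $k$-tuples of distinct points in $\R^n$, and
let $W=Q\times(S^{n-1})^k$. Choose a base point on each circle of
$C_k$. Their images and the unit tangents there define a map
$g\colon\E(U)\to W$.

Attach a small round circle to each point of a configuration, and
rotate the circles independently by the maps $\rho(\ell)$. This gives
a map $Q\times(\R P^{n-1})^k\to\E(U)$. Its composite with $g$ is the
product of the identity of $Q$ and $k$ copies of~\eqref{degone}. Hence
$g^*$ is injective.

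Let $\omega_i\in H^{n-1}(W)$ come from the $i$-th sphere. Let
$\omega_{ij}$ come from the direction between the $i$-th and $j$-th
points. We recall the structure of $H^*(Q)$, due to Arnold and
F.~Cohen (see~\cite{C}). It is the direct sum, over the partitions of
$\{1,\dots,k\}$ into blocks $B$, of spaces $\bigotimes_BA_B$. For any
ordering $b_1,\dots,b_m$ of $B$, the space $A_B$ has a basis
consisting of the $(m-1)!$ products
$$
\omega_{a_2b_2}\omega_{a_3b_3}\cdots\omega_{a_mb_m},\qquad
a_l\in\{b_1,\dots,b_{l-1}\}.
$$
In particular $\dim H^*(W)=2^kk!$. Taking $b_1=i$ and $b_2=j$, we also
see that every element of $A_B$ is divisible by $\omega_{ij}$, for any
two distinct $i,j\in B$.

The class $g^*(\omega_i\omega_j\omega_{ij})$ is the pull-back of the
top class of $V$ under a two-point Gauss map. By Lemma~\ref{forbid} it
vanishes on $\Eh(U)$. So the summand
$\bigl(\bigotimes_BA_B\bigr)\prod_{i\in S}\omega_i$ of $H^*(W)$
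vanishes on $\Eh(U)$ whenever $S$ contains two elements of one block.
The remaining summands have total dimension
$$
\sum_{\text{partitions}}\ \prod_B\bigl((|B|-1)!+|B|!\bigr).
$$
This counts the partitions in which each block carries either a cyclic
or a linear order. These are the same as the injective partial maps of
$\{1,\dots,k\}$ to itself, and their number is
$$
\sum_j\binom kj^2(k-j)!=k!\sum_j\frac1{j!}\binom kj
\le k!\Bigl(\sum_j\frac{k^{j/2}}{j!}\Bigr)^2\le k!\,e^{2\sqrt k}.
$$
Subtracting from $2^kk!$, we get a lower bound for the dimension of
the kernel of $H^*(\E(U))\to H^*(\Eh(U))$. This kernel is dual to the
cokernel in the proposition.\qed

\section{The tori $\Phi_L$}\label{sectori}
Let $n=3$. We construct two loops in $\Eb$, supported in disjoint
balls, whose Markov points alternate along the axis.

Represent $L$ by a closed braid $c_0$ in the region $r\ge1$. We may
assume that for $0\le\theta\le\pi$ the strands are stationary in the
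coordinates $(x_1,r)$, with one strand at $A=(0,1)$ and the others in
$r>2$. Let $\Theta$ and $\Theta'$ be disjoint closed intervals in
$(0,\pi)$.

For $i=1,\dots,4$, let $p_i=(i,\frac12)$, let
$w_i=\{i\}\times[0,\frac12]$, and let $d_i$ be the disk swept out when
$w_i$ is rotated about the axis. In the closed page, consider the
trees
$$
T=\bigl([0,3]\times\{1\}\bigr)\cup\bigl(\{1,3\}\times[0,1]\bigr),
\qquad
T'=\bigl([0,4]\times\{1\}\bigr)\cup\bigl(\{2,4\}\times[0,1]\bigr).
$$
Let $T_\Theta$ be the union of the copies of $T$ in the pages
$\theta\in\Theta$, and define $T'_{\Theta'}$ likewise. The complexes
$$
T_\Theta\cup d_1\cup d_3\qquad\text{and}\qquad
T'_{\Theta'}\cup d_2\cup d_4
$$
are disjoint and collapsible. Small regular neighborhoods $R$ and $R'$
of them are disjoint balls, and each meets $c_0$ in one unknotted arc.

In a thin neighborhood of $T$, choose a curvilinear triangle with
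vertices $A,p_1,p_3$ which meets $w_1\cup w_3$ only in $p_1$ and
$p_3$. Let $\alpha$, $\beta$ and $\gamma$ be the half twists along its
sides $Ap_1$, $p_1p_3$ and $Ap_3$. We give all three the handedness
produced by a stabilization of type $+$.

Half twists along the sides of a triangle satisfy the band relation
of~\cite{BKL}. Here it is $\alpha\beta=\beta\gamma$ or
$\beta\alpha=\gamma\beta$, depending on the orientation of the
triangle. In the second case we read all words backwards. Thus
\begin{equation}\label{band}
\alpha\beta=\beta\gamma,\qquad \gamma\beta^{-1}=\beta^{-1}\alpha ,
\end{equation}
the second relation being a consequence of the first.

For a word $w$ in these letters, we obtain a closed braid $[w]$ from
$c_0$ as follows. Add a stationary strand at each of the points
$p_1,p_3$ which is moved by some letter of $w$. Then insert $w$ over
the interval $\Theta$.

The strand at $p_3$ in $[\alpha\beta]$ takes part only in the letter
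$\beta$. So $[\alpha\beta]$ arises from $[\alpha]$ by a Markov move:
over a subinterval of $\Theta$, push the strand at $p_1$ along the
side $p_1p_3$ and along $w_3$ to the axis, apply~\eqref{model}, and
expand the new loop to $\partial d_3$. All of this takes place in $R$.
The same description, with $p_1$ and $p_3$ exchanged where necessary,
applies to each of the following four moves:
$$
\begin{array}{lll}
{[\alpha]}\to[\alpha\beta], &\text{a stabilization of type }+
  &\text{at }x_1=3;\\
{[\beta\gamma]}\to[\gamma], &\text{a destabilization of type }+
  &\text{at }x_1=1;\\
{[\gamma]}\to[\gamma\beta^{-1}], &\text{a stabilization of type }-
  &\text{at }x_1=1;\\
{[\beta^{-1}\alpha]}\to[\alpha], &\text{a destabilization of type }-
  &\text{at }x_1=3.
\end{array}
$$
By~\eqref{band}, these moves are joined into a loop by isotopies of
closed braids supported in $R$.

Every curve of the loop meets $R$ in a single unknotted arc. The
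parametrizations of an arc which are fixed near its ends form a
contractible space. So we obtain a loop $\kappa\colon S^1\to\Eb$ of
parametrized curves, all equal to $c_0$ outside $R$. The same
construction with $T',\Theta',p_2,p_4$ in place of $T,\Theta,p_1,p_3$
gives a loop $\kappa'$ supported in $R'$.

\begin{dfn}
For $(a,a')\in S^1\times S^1$, let $\Phi_L(a,a')\in\Eb\cap\E(L)$ be
the curve which agrees with $\kappa(a)$ in $R$, with $\kappa'(a')$ in
$R'$, and with $c_0$ elsewhere.
\end{dfn}

\section{Proof of Theorem~\ref{thmbr}}\label{pfbr}
We detect $\Phi_L$ by counting simultaneous Markov moves. As in
Lemma~\ref{forbid}, the tangents at two points restrict the chord
between them. In this case the chord must lie along the axis, and so
the two points are ordered. We state two lemmas, deduce the theorem,
and then prove the lemmas.

\begin{lma}\label{cocycle}
There is a class $\chi\in H^2(\Eb;\Z)$ with the following property.
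Let $\Phi\colon\Sigma\to\Eb$ be a family over a closed oriented
surface. Consider the map
$$
\Sigma\times C_k\times C_k\to S^2\times S^2,\qquad
(p,s,t)\mapsto\bigl(u_{\Phi(p)}(s),u_{\Phi(p)}(t)\bigr).
$$
If $(e_1,-e_1)$ has finitely many preimages, then $\chi(\Phi)$ is the
sum of the local degrees at those preimages which satisfy
$x_1(s)<x_1(t)$.
\end{lma}

\begin{lma}\label{value}
$\chi(\Phi_L)=\pm2$.
\end{lma}

By these lemmas, $\Phi_L$ has infinite order in $H_2(\Eb;\Z)$. On the
other hand, the space of unknotted arcs in a ball, fixed near their
ends, is contractible~\cite[Appendix]{H}. So $\kappa$ is
null-homotopic in $\E$ by a homotopy supported in $R$. This homotopy
does not affect $R'$, and it extends $\Phi_L$ to a map
$D^2\times S^1\to\E$. Hence $\Phi_L$ is zero in $H_2(\E;\Z)$.\qed

\subsection{Proof of Lemma~\ref{cocycle}}
Let $X=\Eb\times C_k\times C_k$, and define
$\tau\colon X\to S^2\times S^2$ by $\tau(c,s,t)=(u_c(s),u_c(t))$. Let
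$Z=\tau^{-1}(e_1,-e_1)$, and let $O\subset X$ be the open set where
$x_1(s)<x_1(t)$.

If $(c,s,t)\in Z$ then $\lambda(s)=\lambda(t)=0$, so both $c(s)$ and
$c(t)$ lie on the axis. They are distinct, because their tangents
differ and $c$ is an embedding. Thus $x_1(s)\ne x_1(t)$ on $Z$. It
follows that $Z\cap O$ is closed in $X$.

Pull back by $\tau$ the local orientation class of $S^2\times S^2$ at
$(e_1,-e_1)$, and take its image under
$$
H^4(O,O-Z;\Z)\cong H^4(X,X-(Z\cap O);\Z)\to H^4(X;\Z),
$$
where the isomorphism is excision. Let $\chi$ be the slant product of
the resulting class with the fundamental class of $C_k\times C_k$. Its
value on a family is the stated sum of local degrees.\qed

\subsection{Proof of Lemma~\ref{value}}
A tangent parallel to the axis occurs only at a Markov point, and each
of the two loops has at most one Markov point at a time. So at a
preimage of $(e_1,-e_1)$, one loop performs a move of type $+$ at $s$,
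while the other performs a move of type $-$ at $t$. By
Section~\ref{secbraid}, the local degrees of the individual moves are
as follows:
$$
\begin{array}{c|cccc}
x_1 & 1 & 2 & 3 & 4\\ \hline
\text{loop} & \kappa & \kappa' & \kappa & \kappa'\\
\text{type }+ & -\eta_+ & -\eta_+ & \eta_+ & \eta_+\\
\text{type }- & \eta_- & \eta_- & -\eta_- & -\eta_-
\end{array}
$$
Orient the domain by the coordinates $(a,a',s,t)$.

Suppose first that $s$ belongs to $\kappa$ and $t$ to $\kappa'$. The
pairs $(x_1(s),x_1(t))$ to be counted are $(1,2)$, $(1,4)$ and
$(3,4)$. The corresponding products of degrees are $-\eta_+\eta_-$,
$\eta_+\eta_-$ and $-\eta_+\eta_-$. The map is a product in the
coordinates $(a,s,a',t)$, an odd permutation of $(a,a',s,t)$. So these
preimages contribute $\eta_+\eta_-$ in total.

Suppose next that $s$ belongs to $\kappa'$ and $t$ to $\kappa$. The
only pair to be counted is $(2,3)$, with product $\eta_+\eta_-$. The
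map is now a product in the coordinates $(a',s,a,t)$, an even
permutation. So this preimage contributes $\eta_+\eta_-$.

Hence $\chi(\Phi_L)=2\eta_+\eta_-$.\qed

\end{document}
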